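\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\CC}{\mathbb C}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fq}{\mathfrak q}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Cyclic elements in Chevalley Lie algebras\\ of arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
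\setcounter{section}{-1}

\section{Introduction}

Let $G$ be a simply connected almost simple algebraic group over an algebraically closed field $\FF$ of characteristic $p>0$, let $T$ be a maximal torus, and let $\fg=\Lie G$. We regard all three as defined over $\ZZ$. Fix a non-zero nilpotent element $e_\CC\in\fg_\CC$. Its characteristic is the differential of a cocharacter $\lambda$, which we may take in $T$. It defines, over $\ZZ$, the \emph{Dynkin grading}
\begin{equation}
\fg=\bigoplus_{j=-d}^{d}\fg_j,\qquad \fg_{\pm d}\ne0,
\end{equation}
of \emph{depth} $d$. Let $G_0$ be the centralizer of $\lambda$. By Richardson \cite{R}, the centralizer of a cocharacter of a reductive group has finitely many orbits in each of its non-zero weight spaces in the Lie algebra. We take $e$ in the dense $G_0$-orbit in $\fg_2$ and give it the label of $e_\CC$. If $p$ is good, every non-zero nilpotent class of $\fg$ arises in this way \cite{P}. If $p$ is bad there may be further classes, which have no Dynkin grading of their own and are not considered here.

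The elements $e+F$ with $0\neq F\in\fg_{-d}$ are the \emph{cyclic elements} associated with $e$. As in \cite{EKV}, $e$ has \emph{nilpotent type} if all of them are nilpotent, (\emph{regular}) \emph{semisimple type} if a generic one is (regular) semisimple, and \emph{mixed type} otherwise.

Cyclic elements first appeared in the work of Kostant \cite{Ko} and Springer \cite{Sp}. Their general theory in characteristic $0$ is due to Elashvili, Kac and Vinberg \cite{EKV}. The main theorem of that paper says that every nilpotent element of even depth has a reducing subalgebra in which its projection is of regular semisimple type. It leads to the types of all nilpotent classes, and it groups the classes of even depth into \emph{bushes}, each containing one class of semisimple type. Later all semisimple cyclic elements were described in \cite{EJK}, those with nilpotent part in $\fg_2$ in \cite{DJKV}, and the minimal reducing subalgebras in \cite{JK}. These papers also assume characteristic $0$.

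For even $d$ put
\[
m=\tfrac d2+1 .
\]
Then cyclic elements have degree $1$ in a $\ZZ/m\ZZ$-grading of the even part of $\fg$. Vinberg's theory \cite{V} of such gradings was extended to good odd $p$ not dividing $m$ by Levy \cite{L}. The gradings with stable vectors were classified in \cite{RLYG} for non-torsion $p$ not dividing $m$, and this covers the distinguished elements of semisimple type for such $p$. Fintzen and Romano \cite{FR} showed that the existence of stable or semistable vectors does not depend on $p$. We borrow from them the method of reducing integral invariants modulo $p$. Semistability does not determine the type of $e$, however: a semistable cyclic element may be nilpotent.

In this paper we decide, for every $p$ and every $e$, whether the main theorem of \cite{EKV} holds, and we find the type of $e$. Call $e$ \emph{anomalous} if $p=2$ and one of the following holds:
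\begin{enumerate}
\item[(i)] $G$ is of type $C_n$ and $m$ is odd;
\item[(ii)] $G=F_4$ and $e$ has label $\tilde A_2$;
\item[(iii)] $G=E_7$ or $E_8$ and $e$ has label $A_6$ or $A_6+A_1$.
\end{enumerate}
Our main result, Theorem \ref{th:main}, is the following.
\begin{quote}
\emph{An element $e$ of even depth has a reducing subgroup in which its projection is of regular semisimple type if and only if $p$ does not divide $m$ and $e$ is not anomalous.}
\end{quote}
Bad primes are allowed. The proof occupies Sections \ref{sec:2} and \ref{sec:3}, and takes the theorem in characteristic $0$ as its starting point. We also show that, if semisimplicity is replaced by closedness of the generic orbit, the theorem holds for all good $p$, including the divisors of $m$ (Proposition \ref{prop:closed}).

In Section \ref{sec:4} we prove that \emph{$e$ admits a semisimple cyclic element if and only if $e_\CC$ does and $p$ does not divide $m$}. In that case a generic cyclic element is semisimple, unless $e$ is anomalous (Theorem \ref{th:ss}).

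In characteristic $0$, nilpotent type is equivalent to odd depth. This fails for $p=2,3,5$. In Sections \ref{sec:5} and \ref{sec:6} we show that \emph{$e$ is of nilpotent type if and only if $d$ is odd or $e_\CC$ lies in the bush of a class from Table 0.1} (Theorem \ref{th:nil}). The main tool is a formula for the $p$-adic valuation of the eigenvalues of a cyclic element. The table uses Bala--Carter labels and applies to every $\fg$ in which the label occurs.

\begin{center}
Table 0.1. Bushes of even depth and nilpotent type\\[1ex]
\begin{tabular}{c|l}
\hline
$p$ & class of semisimple type over $\CC$\\
\hline
2 & $B_n$ and $D_{n+1}$, where $n\ge3$ is not a power of $2$;\\
  & $G_2$, $E_7$, $E_8$, $E_8(a_1)$, $E_8(a_2)$, $E_8(a_6)$\\
3 & $F_4$, $E_6$, $E_8$, $E_8(a_4)$\\
5 & $E_8$, $E_8(a_4)$\\
\hline
\end{tabular}
\end{center}

We use the following notation. We put $V=\fg_2\oplus\fg_{-d}$, and $Z$ is the stabilizer of $e$ in $G_0$. A $G_0$-stable constructible subset of $V$ is dense if and only if it meets $e+\fg_{-d}$ in a dense set, so generic cyclic elements may be replaced by generic elements of $V$. A vector is \emph{unstable} if its orbit closure contains $0$. The ring of Witt vectors of $\FF$ is $R$, and $K$ is an algebraic closure of its fraction field, with valuation $v$ normalized by $v(p)=1$. Results quoted over $\CC$ hold over $K$ as well.

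The Jordan decomposition is written $x=x_s+x_n$. The connected centralizer of $x_s$ in a reductive group is reductive, its Lie algebra is the Fitting null component of $\ad x$, and $x_s$ lies in the Lie algebra of each of its maximal tori \cite[\S\S9, 11, 13]{B}.

\section{Odd depth and comparison of gradings}\label{sec:1}

\begin{proposition}\label{prop:odd}
If $d$ is odd, then $e$ is of nilpotent type.
\end{proposition}

\begin{proof}
Take a faithful representation of $G$ over $\ZZ$. The non-leading coefficients of the characteristic polynomial vanish on $V_\CC$ by \cite[Theorem 1.1]{EKV}, hence they vanish on $V$.
\end{proof}

From now on $d=2m-2$. Let $H\supset T$ be the connected reductive subgroup with Lie algebra $\fh=\bigoplus_j\fg_{2j}$. It is $\ZZ/m\ZZ$-graded by $\fh^j=\bigoplus_{i\equiv j}\fg_{2i}$, and $\fh^0=\fg_0$, $\fh^1=V$.

\begin{lemma}\label{lem:wild}
If $p$ divides $m$, then $V$ has no non-zero semisimple elements.
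\end{lemma}

\begin{proof}
The derivation $\partial$ of $\fh$ that equals $j$ on $\fg_{2j}$ comes from an action of $\mathbb G_m$ on $H$. Hence $\partial(y^{[p]})=(\ad y)^{p-1}\partial y$ for all $y$. For $x\in V$ we have $\partial x=x$, so $\partial$ kills all $x^{[p^i]}$ with $i\ge1$. If $x$ is semisimple, it lies in the span of these elements, and $x=\partial x=0$.
\end{proof}

We need the main theorem of \cite{EKV} in the following form.

\begin{theorem}[{\cite[Sections 3--5]{EKV}}]\label{th:EKV}
There are a semisimple subalgebra $\fg^s\subset\fg_\CC$, normalized by the $\mathfrak{sl}_2$-triple of $e_\CC$, and a decomposition $e_\CC=e^s_\CC+e^n_\CC$, such that $e^s_\CC$ is of semisimple type in $\fg^s$, $e^n_\CC$ centralizes $\fg^s$, and the stabilizer of $e_\CC$ in $G_0(\CC)$ moves a generic element of $\fg_{-d,\CC}$ into $\fg^s$.
\end{theorem}

In particular, in characteristic $0$ the nilpotent part of a generic element of $V$ lies in $\fg_2$. The pairs $(\fg^s,e^s_\CC)$ are listed in \cite[Section 4 and Tables 5.1--5.4]{EKV}. A bush consists of the classes with the same pair, and its class of semisimple type is that of $e^s_\CC$.

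Write $\lambda=\lambda^s+\lambda^n$ accordingly. Let $T_0$ be a maximal torus of the centralizer of $\fg^s$ that contains the image of $\lambda^n$. After conjugation by $G_0$ we have $T_0\subset T$. Then the centralizer $M$ of $T_0$ is a Levi subgroup defined over $\ZZ$, we have $\fg^s\subset\fm_\CC$, and the grading of $\fm$ is given by $\lambda^s$. If $\fg^s$ is the derived algebra of a Levi subalgebra, then it is that of $\fm_\CC$.

\begin{lemma}\label{lem:levi}
Over any algebraically closed field, for each $x\in V$ there is $x'\in V\cap\fm$ at which all $G_0$-invariant polynomials take the same values as at $x$.
\end{lemma}

\begin{proof}
Let $M_0=M\cap G_0$, $A=\ZZ[V]^{G_0}$ and $A'=\ZZ[V\cap\fm]^{M_0}$. By \cite{Se}, these graded rings are finitely generated, and their geometric points are the classes of orbits with intersecting closures. The restriction map $A\to A'$ is injective, because the orbit closure of a generic element of $V_\CC$ meets $\fg^s$.

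Suppose that a non-zero geometric point $x'$ of $V\cap\fm$ is $G_0$-unstable. Its optimal parabolic subgroup \cite{Ke} contains its stabilizer, hence $T_0$. So some optimal cocharacter commutes with $T_0$, and $x'$ is $M_0$-unstable. By the graded Nakayama lemma, $A'$ is finite over $A$. Therefore $\operatorname{Spec}A'\to\operatorname{Spec}A$ is surjective on geometric points.
\end{proof}

\begin{lemma}\label{lem:mono}
Let $e'_\CC$ lie in the closure of the class of $e_\CC$ and have the same depth. If $e$ is of nilpotent type, then so is $e'$.
\end{lemma}

\begin{proof}
Since $\fg_{\ge2}$ is stable under a parabolic subgroup, the set $G\fg_{\ge2}$ is closed over $\ZZ$. Over $\CC$ it is the closure of the class of $e_\CC$, so it contains the degree $2$ component for the cocharacter $\lambda'$ of $e'$. Hence $ge'\in\fg_{\ge2}$ for some $g\in G(\FF)$. For a cyclic element $e'+F'$ we have
\[
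\lambda(t)\,g\,\lambda'(t)^{-1}(e'+F')=t^{-2}\lambda(t)ge'+t^{d}\lambda(t)gF'.
\]
The right side has a limit in $V$ as $t\to0$. This limit is nilpotent, hence so is $e'+F'$.
\end{proof}

\section{The Jordan decomposition of a generic cyclic element}\label{sec:2}

\begin{theorem}\label{th:jordan}
The nilpotent part of a generic cyclic element lies in $\fg_2$ if and only if $p$ does not divide $m$ and $e$ is not anomalous.
\end{theorem}

If $x\in V\setminus\fg_2$ and $x_n\in\fg_2$, then $0\neq x_s\in V$. By Lemma \ref{lem:wild} we may therefore assume in this section that $p\nmid m$.

Choose a root of unity $\varepsilon\in R$ of order prime to $p$ such that $\zeta=\varepsilon^2$ has order $m$. Conjugation by $\lambda(\varepsilon)$ is an automorphism $\sigma$ of $H_R$ of order $m$, acting on $\fh^j$ by $\zeta^j$. In particular, $V$ contains the semisimple and nilpotent parts of its elements. For a $\sigma$-stable subgroup $L$, write $L^0$ for the identity component of $L^\sigma$, and put $\fl^j=\fl\cap\fh^j$. Recall that a semisimple automorphism of a connected linear algebraic group preserves a Borel subgroup and a maximal torus in it \cite[Theorem 7.5]{St}.

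The next lemma is standard for good $p$ (cf. \cite{V,L}).

\begin{lemma}\label{lem:unst}
If $L\subset H$ is connected, reductive and $\sigma$-stable, then every nilpotent $u\in\fl^1$ is $L^0$-unstable.
\end{lemma}

\begin{proof}
Let $u\neq0$, and apply \cite{Ke} to $L$, with a $G$-invariant norm on cocharacters. Since $\sigma u=\zeta u$, the optimal parabolic subgroup of $u$ is $\sigma$-stable. It has a $\sigma$-stable maximal torus. This torus contains a unique primitive optimal cocharacter, which is therefore fixed by $\sigma$.
\end{proof}

For $x\in V$, let $\nu(x)$ be the number of non-zero eigenvalues of $\ad x$ on $\fh$, counted with multiplicity. Let $\nu_\FF$ and $\nu_K$ be the maxima of $\nu$ over the two fields. Choose $x\in V$ with $\nu(x)=\nu_\FF$. Let $s=x_s$, let $L$ be the connected centralizer of $s$ in $H$, and let $S$ be a $\sigma$-stable maximal torus of a $\sigma$-stable Borel subgroup of $L$. The root system $\Psi$ of $(L,S)$ consists of the roots of $(H,S)$ that vanish on $s$. It is a closed subsystem, and $\sigma$ permutes its simple roots.

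The scheme of maximal tori of $H_R$ is smooth. So is its $\sigma$-fixed subscheme, since $p\nmid m$. Hence $S$ lifts to a $\sigma$-stable maximal torus $S_R$, which is split, and $\Psi$ defines a $\sigma$-stable reductive subgroup $L_R$ lifting $L$. We have
\[
\fl^1_R=\fc_R\oplus N_R,\qquad \fc_R=V_R\cap\Lie S_R,\qquad N_R=V_R\cap\bigoplus_{\alpha\in\Psi}\fh_{R,\alpha}.
\]
We write $\fc,N$ and $\fc_K,N_K$ for the fibres. Note that $s\in\fc$.

\begin{lemma}\label{lem:slice}
(a) Every $u\in\fl^1$ acts nilpotently on $\fl$, and $u_s\in\fc$. The group $L$ fixes $\fc$ pointwise.

(b) The set $G_0\fl^1$ is dense in $V$, both over $\FF$ and over $K$.
\end{lemma}

\begin{proof}
A generic $u\in\fl^1$ acts invertibly on $\fh/\fl$, because $x$ does. By the maximality of $\nu(x)$ it acts nilpotently on $\fl$, and this is a closed condition. Thus, for any $u\in\fl^1$, the connected centralizer of $u_s$ in $L$ is $L$ itself. This gives (a). Since $\ad s$ is invertible on $\fh/\fl$, we have $[\fg_0,s]+\fl^1=V$. The same holds over $R$ for a lift of $s$ to $\fc_R$, and (b) follows.
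\end{proof}

By (a), all roots in $\Psi$ vanish on $\fc$. The theorem depends on whether this remains true in characteristic $0$:
\begin{equation}\label{eq:star}
\alpha(\fc_K)=0\quad\text{for all }\alpha\in\Psi .
\end{equation}

\begin{lemma}\label{lem:holds}
If \eqref{eq:star} holds, then $N_R$ is an $L^0_R$-submodule contained in $\fg_{2,R}$, and $\nu_K=\nu_\FF$. Over both fields, the decomposition $\fl^1=\fc\oplus N$ gives the Jordan decomposition of every element of $\fl^1$.
\end{lemma}

\begin{proof}
Since $\fc_K$ is central in $\fl_K$, we have $N_K=V_K\cap[\fl_K,\fl_K]$. So $N_R$ is a submodule. Let $u\in N$. By Lemmas \ref{lem:unst} and \ref{lem:slice}(a), $u_s$ lies in $\overline{L^0u}\subset N$ and also in $\fc$. Hence $u_s=0$ and $u$ is unstable.

It follows that $N_K$ has no non-zero homogeneous invariant of positive degree. Indeed, we could take it with coefficients in $R$, not all divisible by $p$, and reduce it modulo $p$. So $N_K$ consists of nilpotent elements. This proves the assertion on Jordan decompositions and, with Lemma \ref{lem:slice}(b), the equality $\nu_K=\nu_\FF$.

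By Theorem \ref{th:EKV}, there is a dense open $G_0$-stable subset of $V_K$ whose elements have nilpotent part in $\fg_{2,K}$. It meets $\fl^1_K$ by Lemma \ref{lem:slice}(b). Hence $N_K\subset\fg_{2,K}$.
\end{proof}

\begin{lemma}\label{lem:fails}
If \eqref{eq:star} fails, then $\nu_K>\nu_\FF$, $p=2$, $m\le\rank G$, and the nilpotent part of a generic element of $V$ does not lie in $\fg_2$.
\end{lemma}

\begin{proof}
Let $\alpha$ be a simple root of $\Psi$ with $\alpha(\fc_K)\neq0$. No root outside $\Psi$ vanishes on $\fc_K$, so $\nu_K>\nu_\FF$. Since $\sigma^i\alpha=\zeta^{-i}\alpha$ on $\fc_K$, the $m$ simple roots $\sigma^i\alpha$ are distinct. Choose root vectors $e_{\pm\alpha}$ over $R$ with $[e_\alpha,e_{-\alpha}]=h_\alpha$.

Suppose that $\sigma^i\alpha$ is adjacent to $\alpha$, where $0<i<m$. Then these are the two middle nodes of a component of type $A_{2n}$, and $\sigma^i$ interchanges them. So $m=2i$ and $p\ne2$. The elements $X_\pm=[e_{\pm\alpha},\sigma^ie_{\pm\alpha}]$ are root vectors for $\pm(\alpha+\sigma^i\alpha)$, and $\sigma^iX_\pm=-X_\pm$. Hence
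\[
\sum_{j=0}^{i-1}\zeta^{-j}\sigma^j(X_++X_-)\in\fl^1 .
\]
The summands belong to different components of $\Psi$, and $X_++X_-$ does not act nilpotently, as $p\neq2$. This contradicts Lemma \ref{lem:slice}(a).

So the roots $\sigma^j\alpha$ are pairwise orthogonal, and $m\le\rank G$. Summing over $j\in\ZZ/m\ZZ$, put
\[
u=\sum\zeta^{-j}\sigma^je_\alpha\in\fl^1_R,\qquad a=\sum\sigma^je_{-\alpha}\in\fg_{0,R},\qquad z=[u,a]=\sum\zeta^{-j}\sigma^jh_\alpha\in\fc_R .
\]
Then $\alpha(z)=2$. But $\alpha(\fc_R)\subset pR$ by Lemma \ref{lem:slice}(a). Hence $p=2$, and $z\notin2\fc_R$.

Suppose that a generic element of $V$ has nilpotent part in $\fg_2$. By Lemma \ref{lem:slice} we get $\fl^1=\fc\oplus(\fl\cap\fg_2)$, so all nilpotent elements of $\fl^1$ lie in $\fg_2$. This applies to the reduction of $u$. Then the reduction of $z$ lies in $\fg_2$ too, which is absurd, because it is non-zero and semisimple.
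\end{proof}

\begin{proof}[Proof of Theorem \ref{th:jordan}]
All anomalous elements have $m\le\rank G$. By the last three lemmas, it remains to show that for $p=2$ and odd $m\le\rank G$ we have $\nu_K>\nu_\FF$ exactly when $e$ is anomalous.

The lists in \cite{EKV} show that for such $m$ the algebra $\fg^s$ is the derived algebra of a Levi subalgebra of type $rA_{m-1}$, and $e^s_\CC$ is principal in it. For exceptional $G$ the possibilities are $A_2$, $2A_2$, $\tilde A_2$, $A_4$ and $A_6$. By Lemma \ref{lem:levi} we may compute $\nu_K$ and $\nu_\FF$ on $V\cap\fm$. Over either field, a generic element of $V\cap\fm$ is conjugate under $SL_m^r\subset H$ to
\[
\bigoplus_{k=1}^r c_k\operatorname{diag}(1,\zeta,\dots,\zeta^{m-1}),
\]
with generic $c_k$. So $\nu_K>\nu_\FF$ if and only if some root of $(H,T)$ gives a linear form in the $c_k$ that is non-zero and divisible by $2$.

If $e$ is not anomalous, the restriction of any root to any factor $SL_m$ is $0$, $\pm\epsilon_i$, or $\pm\epsilon_i\pm\epsilon_j$ with $i\ne j$. For classical $G$ this is clear. For exceptional $G$ we have $m=3$ or $5$ and the factor consists of long roots, so every root outside it restricts to a minuscule weight or to $0$. Since $\zeta^i$ and $\zeta^i\pm\zeta^j$ are units of $R$, we get $\nu_K=\nu_\FF$.

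In cases (i) and (ii), some long root of $H$ restricts to $2\epsilon_1$ on one factor and to $0$ on the others. In case (iii), $H$ contains a subgroup $E_7\supset SL_7$, since the factor $A_1$ of $A_6+A_1$ centralizes it. The weights of $\Lambda^3\FF^7$ occur among the restrictions of its roots. As
\[
(\zeta+\zeta^2+\zeta^4)(\zeta^3+\zeta^5+\zeta^6)=2,
\]
one of these two factors is non-zero and divisible by $2$ in $R$. So $\nu_K>\nu_\FF$ in all three cases.
\end{proof}

\section{Reducing subgroups}\label{sec:3}

For a subgroup $Q$ normalized by $\lambda$, write $\fq_j=\fq\cap\fg_j$ and $Q_0=Q\cap G_0$.

\begin{definition}
A connected semisimple subgroup $Q\subset G$, normalized by $\lambda$, is reducing for $e$ if
\begin{enumerate}
\item[1)] the grading of $\fq$ is a Dynkin grading, and $e=e^s+e^n$, where $e^s$ lies in the dense $Q_0$-orbit in $\fq_2$ and $e^n$ is fixed by $Q$;
\item[2)] $Z\fq_{-d}$ is dense in $\fg_{-d}$.
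\end{enumerate}
\end{definition}

In characteristic $0$ this says that $\fq$ is a reducing subalgebra in the sense of \cite{EKV}. We call $e^s$ the projection of $e$ to $\fq$.

\begin{theorem}\label{th:main}
Let $e$ have even depth $d=2m-2$, and let $p$ be any prime. The following are equivalent:
\begin{enumerate}
\item[(a)] $e$ has a reducing subgroup $Q$ such that $e^s$ is of regular semisimple type in $\fq$;
\item[(b)] $e$ has a reducing subgroup $Q$ such that $e^s$ is of semisimple type in $\fq$;
\item[(c)] $p$ does not divide $m$, and $e$ is not anomalous.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (a) implies (b). If (b) holds, a generic cyclic element is $Z$-conjugate to $(e^s+F)+e^n$ with $e^s+F\in\fq$ semisimple. Its nilpotent part lies in $\fg_2$, and (c) follows from Theorem \ref{th:jordan}.

Assume (c), and keep the notation of Section \ref{sec:2}. By Theorem \ref{th:jordan} and Lemma \ref{lem:fails}, condition \eqref{eq:star} holds, so $N_R\subset\fg_{2,R}$.

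\smallskip
\emph{Step 1: a subgroup over $K$.} Write each $c\in\fc_K$ as $c_++c_-$, with $c_+$ of degree $2$ and $c_-$ of degree $-d$. Let $Q_K\subset H_K$ be generated by all $\exp(c_\pm)$; compare the description of minimal reducing subalgebras in \cite{JK}. This group is connected and normalized by $\lambda$, and $\fc_K\subset\fq_K$. Both $L^0_K\subset G_0$ and $N_K\subset\fg_{2,K}$ centralize $c$, hence its homogeneous components. So $Q_K$ commutes with $L^0_K$ and fixes $N_K$.

Let $D_R$ be the derived group of the centralizer of the torus $S^0_R$ in $H_R$, and let $S_D=S_R\cap D_R$. Then $Q_K\subset D_K$. A $\sigma$-fixed cocharacter of $S_D$ lies in $S^0_R$, so it is central in $D_R$. Therefore
\begin{equation}\label{eq:ell}
\sigma\text{ fixes no non-zero character or cocharacter of }S_D .
\end{equation}
The sum of the positive coroots of $\Psi$ is a cocharacter of $S^0$, so no root of $D$ belongs to $\Psi$. Thus no root of $D$ vanishes on $s$, and a lift $c\in\fc_R$ of $s$ is a regular semisimple element of $\Lie D_K$.

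If the unipotent radical of $Q_K$ were non-trivial, then by \cite{BoT} $Q_K$ would lie in a proper $\sigma$-stable parabolic subgroup of $D_K$. Its Lie algebra would contain $c$, so it would contain $S_D$. The sum of the roots of its unipotent radical would then contradict \eqref{eq:ell}. So $Q_K$ is reductive. Being generated by unipotent elements, it is semisimple. The connected centralizer $S_Q\subset S_D$ of $c$ in $Q_K$ is a $\sigma$-stable maximal torus, and no root of $D$ is trivial on it.

By Lemma \ref{lem:slice}(b), the dense $G_0$-orbit in $\fg_{2,K}$ contains an element $c'_++n$ with $c'\in\fc_K$ and $n\in N_K$. This element and $d\lambda(1)$ lie in the normalizer of $\fq_K$, which is the direct sum of $\fq_K$ and its centralizer. The normalizer has an invariant complement in $\fg_K$, so it also contains the third member of their $\mathfrak{sl}_2$-triple. Projecting the triple to $\fq_K$, we see that the grading of $\fq_K$ is a Dynkin grading.

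\smallskip
\emph{Step 2: good reduction.} We use Bruhat--Tits buildings \cite{T}. The automorphism $\sigma$ acts with finite order on the apartment of $S_Q$, so it fixes a rational point. This point becomes hyperspecial over a finite extension $K_1$ of the fraction field of $R$. Let $R_1$ be the ring of integers of $K_1$. We obtain a $\sigma$-stable reductive $R_1$-model $\mathcal Q$ of $Q_{K_1}$ that contains $S_Q$.

The bounded group generated by $\mathcal Q(R_1)$ and $\sigma$ fixes a point $y$ of the building of $D(K_1)$. The group $S_Q(R_1)$ contains an element on whose reduction no root of $D$ takes the value $1$. The fixed set of such an element is the apartment of $S_D$ \cite[\S3.6]{T}, so $y$ lies in this apartment. By \eqref{eq:ell}, $\sigma$ has only one fixed point there, namely the hyperspecial point with stabilizer $D(R_1)$. Hence $\mathcal Q(R_1)\subset D(R_1)$. As $\mathcal Q$ is smooth and $\FF$ is algebraically closed, the inclusion extends to a homomorphism $\mathcal Q\to D_{R_1}$ \cite[\S1.7]{BrT}.

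By \cite[Corollary 1.3]{PY}, a homomorphism from a reductive group scheme that is a closed immersion on the generic fibre is a closed immersion, unless $p=2$ and the geometric generic fibre has a normal subgroup $SO_{2n+1}$, $n\ge1$. This exception cannot occur here. The short roots of all such factors (all roots, if $n=1$) are pairwise orthogonal or opposite, and $\sigma$ permutes them. For $p=2$ the order of $\sigma$ is odd, so no orbit contains two opposite roots. The sum of the coroots over an orbit would then contradict \eqref{eq:ell}.

Let $Q\subset D$ be the special fibre of $\mathcal Q$. It is semisimple. By flatness it is normalized by $\lambda$, commutes with $L^0$ and fixes $N$, and $\fc\subset\fq$. The action of $\lambda$ on $\mathcal Q$ is given by a cocharacter of its adjoint group, so $\fq$ and $\fq_K$ have the same weighted Dynkin diagram. The element $s\in\fq_2\oplus\fq_{-d}$ is regular semisimple in $\Lie D$, hence in $\fq$. Therefore a generic element of $\fq_2\oplus\fq_{-d}$ is regular semisimple in $\fq$.

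\smallskip
\emph{Step 3: density.} We first show that $L^0$ has a dense orbit in $N$. For some integer $k>0$ we can write $k\lambda=\lambda'+\mu$, where $\lambda'$ is a cocharacter of $Q$ and $\mu$ centralizes $Q$. Then $\mu$ fixes $\fc$, is a central cocharacter of $L^0$, and has weight $2k$ on $N$. Choose $t$ with $t^{2k}=\zeta$. The connected centralizer of $\lambda(\varepsilon)\mu(t)^{-1}$ in $L$ is reductive. In the grading of its Lie algebra by $\mu$, the components of degrees $0$ and $2k$ are $\fl^0$ and $N$. So the claim follows from Richardson's theorem \cite{R}.

Take $e^s$ in the dense $Q_0$-orbit in $\fq_2$ and $e^n$ in the dense $L^0$-orbit in $N$. The closure of $Q_0L^0(e^s+e^n+\fq_{-d})$ is $\fq_2+N+\fq_{-d}$, which contains $\fl^1$. By Lemma \ref{lem:slice}(b), the set $G_0(e^s+e^n+\fq_{-d})$ is dense in $V$. In particular $e^s+e^n$ lies in the dense orbit in $\fg_2$, and after conjugation by $G_0$ it equals $e$. The dense set $G_0(e+\fq_{-d})$ meets $e+\fg_{-d}$ in $e+Z\fq_{-d}$. Hence $Z\fq_{-d}$ is dense in $\fg_{-d}$, and (a) is proved.
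\end{proof}

In characteristic $0$, an element of $V$ is semisimple if and only if its $G_0$-orbit is closed \cite{V}. This suggests a variant of the theorem for the divisors of $m$.

\begin{proposition}\label{prop:closed}
If $p$ is good, then every $e$ of even depth has a reducing subgroup $Q$ such that the generic $Q_0$-orbits in $\fq_2\oplus\fq_{-d}$ are closed.
\end{proposition}

\begin{proof}
Generic orbits are closed if all orbits in the non-vanishing set of some non-zero invariant have the same dimension. If $p\nmid m$, take the group $Q$ constructed above. The regular semisimple elements form such a set, since each of their orbits has dimension $(\dim Q-\rank Q)/m$.

Let $p$ divide $m$. For classical $G$, the element $e$, the cocharacter $\lambda$ and the group $Z$ are described by Jordan blocks as in characteristic $0$ \cite{J}. We take the subgroup $Q$ defined by the same decomposition of the natural module as in \cite[Section 4]{EKV}. Then 1) is clear. For 2), the space $\fg_{-d}$ is one of the following:
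\begin{itemize}
\item the space of all, all symmetric, or all skew-symmetric operators on a multiplicity space $U$, and $\fq_{-d}$ consists of the diagonal ones;
\item $\FF\oplus U$ with $U$ quadratic, and $\fq_{-d}$ is the sum of $\FF$ and a non-isotropic line;
\item $\fq_{-d}$ itself.
\end{itemize}
The group $Z$ induces the classical group of $U$, and $p\ne2$ outside type $A$. So 2) holds.

For exceptional $G$, the bushes in question are those of $A_4$ and $D_6$ in $E_6,E_7$ for $p=5$, and those of $A_6$ and $E_7(a_1)$ in $E_7,E_8$ for $p=7$. By the tables in \cite{EKV}, $e_\CC$ is distinguished in a reductive subgroup $J$ of maximal rank, whose derived group is $Q$, $QA_1$ or $QA_2$, with $\fq_\CC=\fg^s$. In good characteristic, a cocharacter associated with a nilpotent element in $J$ is also associated with it in $G$ \cite{FoR}. This gives 1). We have $\fg_{-d}=\fq_{-d}$, except for $A_4+A_2$, $A_6$ and $A_6+A_1$. In these cases $J$ is a Levi subgroup, and its connected centre is a maximal torus of the reductive group $Z^\circ$. The roots of $Z^\circ$ are the same as over $\CC$, since $\Lie Z$ is the kernel of the surjection $\ad e:\fg_0\to\fg_2$. So $\fg_{-d}$ has weights $0,\pm\beta$ for a root $\beta$ of $Z^\circ$. As $p\geq5$, it is the adjoint module of a factor $A_1$, with zero weight space $\fq_{-d}$. This gives 2).

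In all these cases $e^s$ is distinguished in $\fq$. For $u\in\fq_2$, let $P(u)$ be the determinant of $\ad u:\fq^{\rm ad}_0\to\fq_2$, where $\fq^{\rm ad}$ is the Lie algebra of the adjoint group. This integral polynomial is non-zero modulo the good prime $p$. We conclude as in \cite{FR}. Over $\CC$ the generic orbits in $\fq_2\oplus\fq_{-d}$ are closed and miss the set $P=0$, so $P$ divides a non-zero invariant. Take this invariant integral and primitive. By Gauss's lemma its reduction is divisible by that of $P$. Hence all stabilizers are finite on its non-vanishing set.
\end{proof}

\begin{remark}
The proposition does not extend to all $p$. If $p\nmid m$, an element with closed orbit is semisimple, by Lemma \ref{lem:unst} applied to the centralizer of its semisimple part. So the conclusion fails for anomalous $e$. We do not decide this variant for bad primes dividing $m$.
\end{remark}

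\section{Semisimple cyclic elements}\label{sec:4}

\begin{theorem}\label{th:ss}
(a) There exists a semisimple cyclic element associated with $e$ if and only if $e_\CC$ is of semisimple type and $p$ does not divide $m$.

(b) The element $e$ is of semisimple type if and only if, in addition, it is not anomalous.
\end{theorem}

\begin{proof}
(b) If $e$ is of semisimple type, then $p\nmid m$ and $e$ is not anomalous, by Theorem \ref{th:jordan}. Under these two conditions \eqref{eq:star} holds. By Lemmas \ref{lem:slice}(b) and \ref{lem:holds}, over either field a generic element of $V$ is then semisimple if and only if $N_R=0$.

(a) Let $x=e+F$ be semisimple. Then $p\nmid m$ by Lemma \ref{lem:wild}. As in Section \ref{sec:2}, $x$ lies in the Lie algebra of a $\sigma$-stable maximal torus of $H$, and this torus lifts to $R$. So $x$ lifts to an element $\tilde e+\tilde F\in V_R$ that is semisimple over $K$. In characteristic $0$ the dense orbit in $\fg_2$ is affine, so its complement is the zero set of a semi-invariant, which we take integral and primitive. Its reduction is a non-zero semi-invariant, hence does not vanish at $e$. So $\tilde e$ lies in the dense orbit over $K$. In characteristic $0$, the existence of one semisimple cyclic element implies semisimple type \cite[Corollary 2.3]{EKV}. Thus $e_\CC$ is of semisimple type.

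For the converse we may assume, by (b), that $e$ is anomalous. Then $e_\CC$ is principal in a Levi subgroup with derived group $SL_m^r$. Let $e'\in\fg_2$ be the sum of its simple root vectors. As $m$ is odd, $e'+F$ is semisimple for some $F\in\fm_{-d}$. It suffices to show that the $G_0$-orbit of $e'$ is dense in $\fg_2$.

In type $C_n$, let $\bigoplus U_{2j}$ be the grading of the natural module. Then $e'$ induces isomorphisms $U_{2j}\to U_{2j+2}$ for $0<2j<m-1$, and a surjection $U_0\to U_2$ with non-degenerate kernel. These conditions are open, and by Witt's theorem they define a single orbit.

In the other cases we check that $[\fg_0,e']=\fg_2$. We have $[\Lie T,e']=\fm_2$, since $m$ is odd. The rest of $\fg_2$ lies in a sum of $SL_m$-submodules of the form $\Lambda^j\FF^m$; in $F_4$ they are spanned by short root vectors. The standard basis of $\Lambda^j\FF^m$ is indexed by the partitions inside a $j\times(m-j)$ rectangle, and $e'$ adds a box in all possible ways. We need surjectivity from degree $0$ to degree $2$. For $j=1$ it is obvious. For $m=7$ and $j=2$ it follows from
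\[
(5)\mapsto(5,1),\qquad(4,1)\mapsto(5,1)+(4,2),\qquad(3,2)\mapsto(4,2)+(3,3),
\]
and for $j=3$ from
\begin{gather*}
(4,1,1)\mapsto(4,2,1),\qquad(2,2,2)\mapsto(3,2,2),\\
(4,2)\mapsto(4,3)+(4,2,1),\qquad(3,3)\mapsto(4,3)+(3,3,1).
\end{gather*}
The remaining $j$ are obtained by transposition.
\end{proof}

\section{Nilpotent type in classical Lie algebras}\label{sec:5}

This section and the next are devoted to the following theorem.

\begin{theorem}\label{th:nil}
The element $e$ is of nilpotent type if and only if its depth is odd, or $e_\CC$ lies in the bush of a class listed for $p$ in Table 0.1.
\end{theorem}

By Proposition \ref{prop:odd} we may assume that $d$ is even. Then $V_\CC$ has a non-constant homogeneous invariant \cite[Lemma 1.3]{EKV}, and by reduction so does $V$. If $p\nmid m$, Lemma \ref{lem:unst} shows that $e$ is not of nilpotent type. In all entries of Table 0.1, $p$ divides $m$. So we assume from now on that $p\mid m$.

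By Lemma \ref{lem:levi}, $e$ is of nilpotent type if and only if $V\cap\fm$ consists of nilpotent elements. This condition depends only on the bush, so we assume that $e_\CC$ is of semisimple type. If the derived algebra of its Bala--Carter Levi subalgebra is reducing, we may moreover replace $G$ by the corresponding subgroup, which is simply connected. By the lists in \cite{EKV}, this applies whenever $\dim\fg_{-d}=1$.

For $x\in\fg_K$, let $\delta(x)$ be the minimum of $v(\chi(x_s))$, where $\chi$ runs over the characters of a maximal torus whose Lie algebra contains $x_s$. This is the least valuation of an eigenvalue of $x$ in a faithful representation. Hence, for $x\in\fg_\ZZ$,
\begin{equation}\label{eq:delta}
x\text{ is nilpotent modulo }p\iff\delta(x)>0 .
\end{equation}

If $e$ is principal, then $m$ is the Coxeter number. A generic element of $V$ is $T$-conjugate to a multiple of $x=\sum e_{\alpha_i}$, the sum of Chevalley root vectors over the nodes of the extended Dynkin diagram.

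\subsection*{Case $e$ principal in $SL_m$ or $Sp_m$.}

The characteristic polynomial of $x$ on the natural module is $t^m\pm1$. So $e$ is not of nilpotent type for any $p$.

\subsection*{Case $e$ principal in type $B_n$ or $D_{n+1}$, $n\ge2$.}

Here $m=2n$, and the characteristic polynomial of $x$ on the natural module is $t(t^m\pm4)$ or $t^2(t^m\pm4)$. So over $K$ the element $x$ is conjugate to the element with standard coordinates $c,c\zeta,\dots,c\zeta^{n-1}$, followed by $0$ in type $D$. Here $c^m=\pm4$, and $\zeta\in K$ is a primitive $m$-th root of unity. For odd $p$ we get $\delta(x)=0$.

Let $p=2$. The weight lattice is generated by the coordinates and their half-sum, and the latter takes the value $c/(1-\zeta)$. Hence
\[
\delta(x)=\frac2m-v(1-\zeta).
\]
Now $v(1-\zeta)=2/m$ if $m$ is a power of $2$, and $v(1-\zeta)=0$ otherwise. So $e$ is of nilpotent type exactly when $p=2$ and $n$ is not a power of $2$.

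\subsection*{The remaining classes.}

By \cite[Theorem 4.3]{EKV}, the partition of a class of semisimple type has one of three forms.

If it is $(m,\dots,m,1,\dots,1)$, then $V$ contains the element $x$ of a subgroup $SL_m$ or $Sp_m$, so $e$ is not of nilpotent type. If it is the orthogonal partition $(m+1,m-1,1,\dots,1)$, then it dominates $(m,m,1,\dots,1)$, which has the same depth. By Lemma \ref{lem:mono}, $e$ is not of nilpotent type. Finally, the orthogonal partition $(m+1,1,\dots,1)$ with $m=2n\ge4$ has label $B_n$ or $D_{n+1}$ and $\dim\fg_{-d}=1$, so it is covered by the preceding case. This proves Theorem \ref{th:nil} for classical $G$.

\section{Nilpotent type in exceptional Lie algebras}\label{sec:6}

We begin with the seven distinguished classes in Table 6.1, each in the group named by its label. The following facts hold for them over $K$ (see \cite[Sections 5, 6]{EKV}, \cite{Sp} and \cite{V}).

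The algebra $K[V]^{G_0}$ is generated by one homogeneous polynomial $f$. Generic orbits are closed and have finite stabilizers, so each non-zero fibre of $f$ is a single orbit. It consists of regular semisimple elements. The automorphism $\sigma$, which acts on $\fg_{2j}$ by $\zeta^j$, induces on the centralizer $S$ of such an element a regular element $w$ of the Weyl group, of order $m$. The characteristic polynomial of $w$ is $\Phi_{12}\Phi_3$ for $E_6$, it is $\Phi_m\Phi_2$ for $E_7$ and $E_7(a_1)$, and it is $\Phi_m$ otherwise. Here $\Phi_m$ is the cyclotomic polynomial.

Normalize the invariant form so that coroots have norm $2$. Let $\Lambda$ be the kernel of $\Phi_m(w)$ in the coroot lattice of $S$. For $E_6$, the element $w^3$ lies in a parabolic subgroup of rank $4$, where its characteristic polynomial is $\Phi_4^2$. So $\Lambda$ is the lattice $D_4$. For $E_7$ and $E_7(a_1)$, the element $-w$ has order $9$ or $7$ and lies in a parabolic subgroup of rank $6$. So $\Lambda$ is $E_6$ or $A_6$, respectively. In the other cases $\Lambda$ is the whole lattice.

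We now write down $f$ in Chevalley coordinates, and compute the constant $b$ in the identity
\[
f(\nabla\log f)=b/f .
\]
The irreducible summands of $V$ correspond to the nodes of the extended Dynkin diagram with non-zero labels. Let $a_i$ be the coefficients of the linear relation between all nodes, with $a_0=1$. Let $x_i$ be the coordinates on the one-dimensional summands.

For principal $e$ we have $f=\prod x_i^{a_i}$ and $b=\prod a_i^{a_i}$.

For subregular $e$, only the branch node has label $0$. Its three neighbours, numbered $1,2,3$, give vectors $u_1,u_2,u_3$ in the standard $SL_2$-module. Put $\Delta_{ij}=\det(u_i,u_j)$, define $n_{ij}=n_{ji}$ by $n_{ij}+n_{ik}=a_i$, and let $n=n_{12}+n_{13}+n_{23}$. Then
\begin{equation}\label{eq:f}
f=\prod x_i^{a_i}\prod_{i<j}\Delta_{ij}^{n_{ij}},\qquad b=n^n\prod a_i^{a_i}\prod_{i<j}n_{ij}^{n_{ij}},
\end{equation}
where the first product in each formula runs over the one-dimensional summands. Indeed, up to a common rotation, the components of $\nabla\log f$ are $u_i'=\sum_{j\neq i}n_{ij}u_j/\Delta_{ij}$, and $\det(u_i',u_j')=n_{ij}n/\Delta_{ij}$.

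For $E_8(a_2)$ there is a second factor $SL_2$. The summands of dimension $>1$ are vectors $u_1,u_2$ for the first factor, a vector $u$ for the second, and a $2\times2$ matrix $A$. Their coefficients $a_i$ are $4,3,3,5$. Here $f$ is $\det A$ times the expression \eqref{eq:f}, with $u_3=Au$ and $(n_{12},n_{13},n_{23})=(2,2,1)$. The new components of $\nabla\log f$ are $u'=A^tu_3'$ and $A'=(A^t)^{-1}+u_3'u^t$. Since $u_3^tu_3'=3$, we get $A'u'=4u_3'$ and $\det A'=4/\det A$. So $b$ acquires the factor $4^4$.

In each case the polynomial we have written is invariant under the factors $SL_2$ and has degree $a_i$ in the $i$-th summand. So it is a $G_0$-invariant of degree $m$. It is linear in $x_0$, hence it is not a proper power, and it is indeed the generator. It takes the value $1$ at a point $x\in V_\ZZ$.

The coefficients of the characteristic polynomial in a faithful integral representation restrict on $V$ to integer multiples of powers of $f$. By \eqref{eq:delta}, $e$ is therefore of nilpotent type if and only if $\delta(x)>0$.

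\begin{lemma}\label{lem:val}
If $x\in V_\ZZ$, $f(x)=1$ and $p\mid m$, then
\[
2\delta(x)=\frac1{p-1}-\frac{v(b)}m-\frac{v(\det\Lambda)}{\varphi(m)},
\]
where $\varphi$ is Euler's function.
\end{lemma}

\begin{proof}
Let $y\in\fg_{-2}\oplus\fg_d$ represent the differential of $f$ at $x$. Invariance of $f$ gives $[x,y]=0$, and Euler's identity gives $(x,y)=m$. The Chevalley anti-involution takes $y$ to $\nabla f(x)\in V$, where $f$ has the value $b$. So $\nabla f(x)$ is conjugate to $b^{1/m}x$, and
\[
\delta(y)=\delta(x)+v(b)/m .
\]

The elements $x,y\in\Lie S$ are eigenvectors of $w$ with eigenvalues $\zeta,\zeta^{-1}$. Write $x=c\xi$ and $y=c'\eta$, where $\xi,\eta$ are primitive vectors of $\Lambda$ tensored with the valuation ring of $K$. As $G$ is simply connected, $\Lambda$ is a direct summand of the cocharacter lattice of $S$. So $v(c)=\delta(x)$ and $v(c')=\delta(y)$, and
\begin{equation}\label{eq:pair}
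2\delta(x)+v(b)/m+v((\xi,\eta))=v(m).
\end{equation}

Identify $\Lambda\otimes\ZZ_p$ with $\mathcal O=\ZZ_p[t]/(\Phi_m)$, with $w$ acting as $t$. This is possible because $\mathcal O$ is a product of discrete valuation rings. The form becomes
\[
(z,z')=\operatorname{Tr}\bigl(a\,z\,\overline{z'}/\Phi_m'(t)\bigr),\qquad \bar t=t^{-1},
\]
for some $a\in\mathcal O$ whose norm has valuation $v(\det\Lambda)$. We may take $\xi=\Phi_m(t)/(t-\zeta)$ and $\eta=\Phi_m(t)/(t-\zeta^{-1})$. Only the term $t=\zeta$ contributes to the trace, so
\[
(\xi,\eta)=a(\zeta)\,\Phi_m'(\zeta^{-1}).
\]
The formula for the different of a cyclotomic field gives $v(\Phi_m'(\zeta^{-1}))=v(m)-1/(p-1)$.

If $p\nmid\det\Lambda$, then $a$ is a unit. Otherwise $(m,p)$ is $(12,2)$, $(9,3)$, $(18,3)$ or $(14,7)$, and $\mathcal O$ is local. In both cases $v(a(\zeta))=v(\det\Lambda)/\varphi(m)$. Substituting in \eqref{eq:pair} proves the lemma.
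\end{proof}

The resulting values are given in Table 6.1. The positive ones occur exactly in the cases listed in Table 0.1.

\begin{center}
Table 6.1. Valuations of cyclic elements\\[1ex]
\small
\begin{tabular}{c|c|c|c|c|c|c|c}
\hline
$e$ & $m$ & $\Lambda$ & exponents of the $x_i$ & $n_{ij}$ & $b$ & $p$ & $2\delta(x)$\\
\hline
$E_6$ & 12 & $D_4$ & $1,1,1,2,2,2,3$ & & $2^63^3$ & $2,\,3$ & $0,\ 1/4$\\
$E_6(a_1)$ & 9 & $E_6$ & $1,1,1$ & $1,1,1$ & $3^3$ & $3$ & $0$\\
$E_7$ & 18 & $E_6$ & $1,1,2,2,2,3,3,4$ & & $2^{14}3^6$ & $2,\,3$ & $2/9,\ 0$\\
$E_7(a_1)$ & 14 & $A_6$ & $1,1,2,2$ & $2,1,1$ & $2^{14}$ & $2,\,7$ & $0,\ 0$\\
$E_8$ & 30 & $E_8$ & $1,2,2,3,3,4,4,5,6$ & & $2^{26}3^{12}5^5$ & $2,\,3,\,5$ & $2/15,\ 1/10,\ 1/12$\\
$E_8(a_1)$ & 24 & $E_8$ & $1,2,2,3,4$ & $3,2,1$ & $2^{20}3^{12}$ & $2,\,3$ & $1/6,\ 0$\\
$E_8(a_2)$ & 20 & $E_8$ & $1,2,2$ & $2,2,1$ & $2^{16}5^5$ & $2,\,5$ & $1/5,\ 0$\\
\hline
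\end{tabular}
\end{center}

\begin{remark}
For principal $e$ the invariant $\prod x_i^{a_i}$ is classical. The first row agrees with the known characteristic polynomial $t^3(t^{24}\pm270t^{12}-27)$ of $x$ on the $27$-dimensional module.
\end{remark}

Two further classes are handled by counting dimensions.

\begin{lemma}\label{lem:E8}
The class $E_8(a_4)$ is of nilpotent type for $p=3,5$, and so is $E_8(a_6)$ for $p=2$.
\end{lemma}

\begin{proof}
Here $m=15$ or $10$, and $\fh=\fg$. Over $\CC$ the element $w$ acts freely on the roots, and its characteristic polynomial is a power of $\Phi_m$. Hence $\dim\fh^j=240/m$ whenever $j$ is not prime to $m$. Let $h\in\Lie T$ act on $\fg_{2j}$ by $j\in\FF$. Since $p\mid m$, the centralizer $\fg^h$ has dimension $240/p$.

Suppose that $x\in V$ is not nilpotent, and let $\fl$ be the Fitting null component of $\ad x$. It is graded, and it contains $h$ because $[h,x]=x$. Choose a maximal torus of the centralizer of $x_s$ whose Lie algebra contains $h$. Let $\Psi$ be the root system of $\fl$ with respect to this torus. As $\ad x$ is bijective on $\fg/\fl$, the $m$ components of $\fg/\fl$ have the same dimension. Therefore
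\begin{equation}\label{eq:count}
m\text{ divides }|\Psi|,\qquad \dim\fl-p\dim\fl^h=\dim\fg-p\dim\fg^h=8 .
\end{equation}

Let $r$ be the rank of $\Psi$. The map $\alpha\mapsto\alpha(h)$ defines a $\ZZ/p\ZZ$-grading of the complex semisimple Lie algebra $\mathfrak a$ with root system $\Psi$. For $j\ne0$, the difference $\dim\mathfrak a^j-\dim\mathfrak a^0$ is at most the dimension of a Cartan subspace of $\mathfrak a^j$, which is at most $r/(p-1)$ \cite{V}. Summing over $j$ and adding a central torus of dimension $8-r$ in degree $0$, we get
\[
\dim\fl-p\dim\fl^h\le r-(p-1)(8-r).
\]
So $r=8$ by \eqref{eq:count}.

By the Borel--de Siebenthal classification, the only closed subsystems of rank $8$ in $E_8$ whose number of roots is divisible by $5$ are $E_8$ and $2A_4$. The latter has $40$ roots, so it is excluded for $m=15$. Its lattice has index $5$, which is odd. Thus in all cases $\Psi$ spans the character lattice modulo $p$. Since $\Psi$ vanishes on $x_s$, we get $x_s=0$, a contradiction.
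\end{proof}

\begin{proof}[End of the proof of Theorem \ref{th:nil}]
We go through the remaining classes of semisimple type in \cite[Tables 5.1--5.4]{EKV}. Those that are principal in a Levi subalgebra with classical factors are covered by Section \ref{sec:5}.

The classes $G_2(a_1)$ and $F_4(a_1)$ are principal, with the same depth, in $SL_3\subset G_2$ and $\mathrm{Spin}_9\subset F_4$. So they are not of nilpotent type.

The standard embeddings $G_2\subset\mathrm{Spin}_8$ and $F_4\subset E_6$ take $\sum e_{\alpha_i}$ to an element of the same form. So the principal class of $G_2$ is of nilpotent type exactly for $p=2$, and that of $F_4$ exactly for $p=3$.

For the other classes we use Lemma \ref{lem:mono} and the following closure relations between classes of equal depth \cite[\S13.4]{C}:
\begin{gather*}
D_4(a_1)>A_3,\qquad F_4(a_3)>B_2,\qquad F_4(a_2)>C_3,\\
E_6(a_3),\ D_6(a_2),\ E_7(a_5),\ E_8(a_7)>A_5,\\
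E_8(a_5)>E_6,\qquad E_8(a_5)>D_7,\qquad E_8(a_6)>D_6 .
\end{gather*}
In the first two lines the smaller class is never of nilpotent type, so neither is the larger one. For $E_8(a_5)$ we have $m=12$; we use $E_6$ when $p=2$ and $D_7$ when $p=3$. For $E_8(a_6)$ we have $m=10$; we use $D_6$ when $p=5$, and the case $p=2$ is Lemma \ref{lem:E8}. This exhausts the tables.
\end{proof}

\end{document}
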